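\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sat}{\models}
\newcommand{\RAT}{\mathit{RAT}}
\newcommand{\SRAT}{\mathit{SRAT}}
\newcommand{\NSD}{\mathit{NSD}}
\newcommand{\play}{\mathit{play}}
\newcommand{\Supp}{\mathit{Supp}}
\newcommand{\strat}{\mathbf{s}}
\newcommand{\PR}{\mathcal{PR}}
\newcommand{\cPR}{\mathcal{PR}^c}
\newcommand{\Z}{\mathcal{Z}}

\title{Translucent Players and Minimax Domination:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{translucent} player allows for the possibility that the others
would act differently if she did. Halpern and Pass proved that the
strategies such players can use under \emph{common counterfactual belief
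of rationality} are exactly those that survive iterated deletion of
\emph{minimax dominated} strategies. We give a shorter, self-contained
proof of their theorem in its full form. The idea is to give each player
a block of states of her own, two for each of her strategies, and to
keep all her beliefs, actual and counterfactual, inside that block. She
is correct about the state inside her block and rational outside it. The
first fact gives the required introspection properties. The second gives
every level of counterfactual belief in rationality, simply because the
blocks are disjoint. With $n$ players and $m$ strategies each, the
resulting structure has $2nm+1$ states, where the original has up to
$(n+1)m^n$.
\end{abstract}

\section{Introduction}

Ann and Bob run neighboring shops, and each must post a high price ($H$)
or a low price ($L$). Each earns 2 if both prices are high and 1 if both
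are low. If the prices differ, the cheaper shop earns 3 and the other
earns 0. In the usual analysis, only $L$ is rational. But suppose that
Ann expects Bob to post $H$, and thinks that he would hear of a planned
price cut and match it. Then she can rationally post $H$: she expects 2
as things stand, and 1 if she changes her mind.

Ann's story is convincing only if the Bobs who appear in it are rational
and have convincing stories of their own. The Bob who posts $H$ can
borrow her story. The Bob who posts $L$ can believe that
\begin{itemize}
\item Ann is posting $H$, so that he earns 3; and
\item were he to switch to $H$, Ann would post $L$, and he would earn 0.
\end{itemize}
The Anns in Bob's stories can be treated in the same way, and so on
forever. Two things make this work. A player needs only one story for
each strategy, no matter where in the regress she appears. And within
her story, only the \emph{other} player has to be rational.

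\citet{HP13} formalize this kind of reasoning using the closest-state
semantics of counterfactuals \citep{Stalnaker68,Lewis73}. They call the
regress \emph{common counterfactual belief of rationality} (CCBR). Their
main theorem says that a strategy is consistent with CCBR iff it
survives iterated deletion of minimax dominated strategies, where one
strategy minimax dominates another if its worst payoff exceeds the
other's best payoff. The theorem holds whether or not players are
required to know their own counterfactual beliefs.

Most of the work lies in building a structure in which a surviving
profile is played and CCBR holds. Our purpose is to show that the two
observations above reduce this to a few lines. We put player $i$'s
stories in a block $\Omega_i$ of states, disjoint from the other
players' blocks, and arrange that
\begin{itemize}
\item all of $i$'s beliefs, actual and counterfactual, lie in
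$\Omega_i$, where she knows the state; and
\item $i$ is rational everywhere outside $\Omega_i$.
\end{itemize}
Each player then considers only states where all the others are
rational. As this is true at every state, CCBR holds at any state that
belongs to no block. The remaining implications need no lemmas about the
deletion procedure.

The theorem, the definitions, and the order of the implications are due
to Halpern and Pass.\footnote{Numbering and comparisons refer to
arXiv:1308.3778, which contains the only earlier proof that we have been
able to consult. The conference version (arXiv:1310.6438) states the
result as Theorem~3.8 without proof. There is also a journal version
\citep{HP18}.} So are the ideas of justifying a strategy by pairing its
best case with the worst cases of the alternatives, and of labeling
states by a player. What is new here is the smaller structure and the
verification that it allows. The induction showing that CCBR implies
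survival follows the familiar pattern for rationalizability
\citep{Pearce84,BD87,TW88}, which \citet{AZ10} treat in general form.

Beliefs that depend on one's own action also appear in the dependency
equilibria of \citet{Spohn03}. As Halpern and Pass report,
\citet{Salcedo13} independently characterized the same deletion
procedure in terms of such beliefs. Later work has applied translucency
to social dilemmas \citep{CH14} and related it to superrationality
\citep{Fourny17}. We use no result from any of these papers.

\section{Counterfactual Structures}

Fix a finite game $\Gamma$ with players $1,\ldots,n$, nonempty sets
$\Sigma_1,\ldots,\Sigma_n$ of pure strategies, and utility functions
$u_1,\ldots,u_n$. By renaming, we may take the sets $\Sigma_i$ to be
disjoint. The subscript $-i$ refers to the players other than $i$; for
example, $\Z_{-i}=\prod_{j\ne i}\Z_j$. We write $\Supp(\pi)$ for the
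support of a distribution $\pi$, and $\delta_\omega$ for the point mass
at $\omega$.

Consider a tuple $M=(\Omega,\strat,f,\PR_1,\ldots,\PR_n)$, where
$\Omega$ is a finite set of states. At state $\omega$, the profile played
is $\strat(\omega)$, and $i$'s belief is the distribution
$\PR_i(\omega)$ on $\Omega$. The state that would result if $i$ played
$\tau\in\Sigma_i$ is $f(\omega,i,\tau)$. We call $M$ a \emph{finite
counterfactual structure appropriate for $\Gamma$} if, for all $\omega$,
$i$, and $\tau\in\Sigma_i$,
\begin{itemize}
\item[P1.] $\strat_i(\omega')=\strat_i(\omega)$ for all
$\omega'\in\Supp(\PR_i(\omega))$;
\item[P2.] $\PR_i(\omega')=\PR_i(\omega)$ for all
$\omega'\in\Supp(\PR_i(\omega))$;
\item[F1.] $\strat_i(f(\omega,i,\tau))=\tau$;
\item[F2.] $f(\omega,i,\tau)=\omega$ if $\tau=\strat_i(\omega)$.
\end{itemize}
Player $i$'s \emph{counterfactual belief} $\cPR_{i,\tau}(\omega)$ is the
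image of $\PR_i(\omega)$ under the map $f(\cdot,i,\tau)$. The structure
is \emph{strongly appropriate} if it also satisfies, for all $\omega$,
$i$, and $\tau\in\Sigma_i$,
\begin{itemize}
\item[P3.] $\PR_i(\omega')=\cPR_{i,\tau}(\omega)$ for all
$\omega'\in\Supp(\cPR_{i,\tau}(\omega))$.
\end{itemize}
By P1 and F2, $\cPR_{i,\tau}(\omega)=\PR_i(\omega)$ when
$\tau=\strat_i(\omega)$. So, given these two conditions, P2 is a special
case of P3.

\subsection{Common Counterfactual Belief of Rationality}

At $\omega$, the utility that $i$ expects from playing $\tau$ is
\[
U_i(\omega,\tau)=\sum_{\omega'\in\Omega}
\cPR_{i,\tau}(\omega)(\omega')\,u_i(\tau,\strat_{-i}(\omega')).
\]
Besides conjunction and the formula $\mathit{true}$, we need the
following.
\begin{itemize}
\item $(M,\omega)\sat\play_i(\tau)$ iff $\strat_i(\omega)=\tau$, and
$(M,\omega)\sat\play(\vec\sigma)$ iff $\strat(\omega)=\vec\sigma$.
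\item $(M,\omega)\sat\RAT_i$ iff
$U_i(\omega,\strat_i(\omega))\ge U_i(\omega,\rho)$ for all
$\rho\in\Sigma_i$.
\item $(M,\omega)\sat B_i^*\varphi$ iff $\varphi$ holds throughout
$\Supp(\cPR_{i,\rho}(\omega))$ for all $\rho\in\Sigma_i$.
\end{itemize}
The levels of rationality are given by
\[
\SRAT_i^0=\mathit{true},\qquad
\SRAT_i^{k+1}=\RAT_i\land B_i^*\Bigl(\bigwedge_{j\ne i}\SRAT_j^k\Bigr).
\]
CCBR holds at a state if $\SRAT_i^k$ holds there for all $i$ and $k$.

\section{Characterizing CCBR}

\subsection{Iterated Minimax Domination}

\begin{definition}
A strategy $\tau\in\Sigma_i$ is \emph{minimax dominated with respect to}
$Y\subseteq\Sigma_{-i}$ if some $\rho\in\Sigma_i$ satisfies
$u_i(\rho,y)>u_i(\tau,y')$ for all $y,y'\in Y$. Put $\NSD_i^0=\Sigma_i$,
and obtain $\NSD_i^{k+1}$ from $\NSD_i^k$ by deleting the strategies
that are minimax dominated with respect to $\NSD_{-i}^k$. Let
$\NSD_i^\infty=\bigcap_k\NSD_i^k$ and
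$\NSD^\infty=\prod_i\NSD_i^\infty$.
\end{definition}

\begin{definition}\label{def:mr}
A profile $\vec\sigma$ is \emph{minimax rationalizable} if there are
sets $\Z_i\subseteq\Sigma_i$ with $\sigma_i\in\Z_i$ such that no
strategy in $\Z_i$ is minimax dominated with respect to $\Z_{-i}$. That
is, for all $i$, $\tau\in\Z_i$, and $\rho\in\Sigma_i$,
\begin{equation}\label{eq:mr}
\max_{y\in\Z_{-i}}u_i(\tau,y)\ \ge\ \min_{y\in\Z_{-i}}u_i(\rho,y).
\end{equation}
\end{definition}

\subsection{The Characterization Theorem}

\begin{theorem}[{\citealp[Theorem~3.13]{HP13}}]\label{thm:main}
For a strategy profile $\vec\sigma$, these four conditions are
equivalent:
\begin{enumerate}
\item[(a)] $\vec\sigma\in\NSD^\infty$;
\item[(b)] $\vec\sigma$ is minimax rationalizable;
\item[(c)] in some finite counterfactual structure strongly appropriate
for $\Gamma$, some state satisfies $\play(\vec\sigma)$ and $\SRAT_i^k$
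for all $i$ and $k$;
\item[(d)] for each $i$, in some finite counterfactual structure
appropriate for $\Gamma$, some state satisfies $\play_i(\sigma_i)$ and
$\SRAT_i^k$ for all $k$.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof:} We show that each condition implies the next,
cyclically.

\paragraph{(a) $\Rightarrow$ (b):}
Since $\Gamma$ is finite, there is a $K$ such that
$\NSD_i^{K+1}=\NSD_i^K$ for all $i$. Take $\Z_i=\NSD_i^K$.

\paragraph{(b) $\Rightarrow$ (c):}
Let $\Z_1,\ldots,\Z_n$ be as in Definition~\ref{def:mr}. For each $i$,
let $\Omega_i$ consist of two distinct states $\tau^+$ and $\tau^-$ for
every $\tau\in\Sigma_i$. Let $\Omega$ be the disjoint union of the
blocks $\Omega_i$ and one more state $\omega_0$. Define $M$ as follows.
\begin{itemize}
\item At $\omega_0$, the profile is $\vec\sigma$. At $\tau^+\in\Omega_i$
(resp., $\tau^-\in\Omega_i$), player $i$ plays $\tau$, and the others
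play a profile that maximizes (resp., minimizes) $u_i(\tau,\cdot)$ over
$\Z_{-i}$.
\item $\PR_i(\omega)=\delta_\omega$ if $\omega\in\Omega_i$. Otherwise
$\PR_i(\omega)=\delta_{\tau^+}$, where $\tau=\strat_i(\omega)$.
\item $f(\omega,i,\rho)=\omega$ if $\rho=\strat_i(\omega)$. Otherwise
$f(\omega,i,\rho)=\rho^-$.
\end{itemize}
P1, F1, and F2 are built into the definition. Since $\PR_i(\omega)$ is a
point mass in $\Omega_i$, and $f(\cdot,i,\rho)$ maps $\Omega_i$ into
itself,
\begin{equation}\label{eq:block}
\text{each $\cPR_{i,\rho}(\omega)$ equals $\delta_{\omega'}$ for some
$\omega'\in\Omega_i$.}
\end{equation}
For such $\omega'$ we have $\PR_i(\omega')=\delta_{\omega'}$. This gives
P3 and hence P2, so $M$ is strongly appropriate.

Next, \emph{$\RAT_i$ holds outside $\Omega_i$}. Indeed, at
$\omega\notin\Omega_i$, player $i$ plays some $\tau\in\Z_i$ and is
certain of $\tau^+$, and switching to $\rho\ne\tau$ takes $\tau^+$ to
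$\rho^-$. So $U_i(\omega,\tau)$ and $U_i(\omega,\rho)$ are the left and
right sides of \eqref{eq:mr}.

Finally, \emph{$\SRAT_i^k$ holds outside $\Omega_i$, for all $i$ and
$k$}. This is trivial for $k=0$. If it is true for $k$, then
$\bigwedge_{j\ne i}\SRAT_j^k$ holds throughout $\Omega_i$, because the
blocks are disjoint. By \eqref{eq:block},
$B_i^*(\bigwedge_{j\ne i}\SRAT_j^k)$ then holds everywhere, so
$\SRAT_i^{k+1}$ holds outside $\Omega_i$. As $\omega_0$ lies in no
block, it is the state required by (c).

\paragraph{(c) $\Rightarrow$ (d):}
Use the same structure and state for every player.

\paragraph{(d) $\Rightarrow$ (a):}
It suffices to show that, in any appropriate structure $M$, for all $i$
and $\omega$,
\begin{equation}\label{eq:sound}
\text{if $\ell\ge k$ and $(M,\omega)\sat\SRAT_i^\ell$, then
$\strat_i(\omega)\in\NSD_i^k$.}
\end{equation}
We use induction on $k$, the case $k=0$ being trivial. Suppose that
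$\ell\ge k+1$ and $(M,\omega)\sat\SRAT_i^\ell$, and let
$\tau=\strat_i(\omega)$. The induction hypothesis gives
$\tau\in\NSD_i^k$. In the support of each $\cPR_{i,\rho}(\omega)$, every
$j\ne i$ satisfies $\SRAT_j^{\ell-1}$, so the hypothesis also shows that
the others play a profile in $Y=\NSD_{-i}^k$ there. As $i$ is rational
at $\omega$, for all $\rho\in\Sigma_i$ we get
\[
\max_{y\in Y}u_i(\tau,y)\ \ge\ U_i(\omega,\tau)\ \ge\ U_i(\omega,\rho)
\ \ge\ \min_{y\in Y}u_i(\rho,y).
\]
Hence $\tau\in\NSD_i^{k+1}$. \qed

\bigskip

\begin{remark}\label{rem:size}
The structure above has $1+2\sum_i|\Sigma_i|$ states, and linear growth
is unavoidable in general. Suppose that each player $i$ gets 1 from a
strategy $\sigma_i$ and 0 from all her other strategies, whatever the
others do. Then $\NSD_i^1=\{\sigma_i\}$. Let CCBR hold at $\omega$. By
F1 and \eqref{eq:sound}, the profile $(\rho,\sigma_{-i})$ is played
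throughout the support of $\cPR_{i,\rho}(\omega)$, for all $i$ and
$\rho\in\Sigma_i$. Counting these profiles shows that there are at least
$1+\sum_i(|\Sigma_i|-1)$ states.
\end{remark}

\begin{remark}
Halpern and Pass modify their structure to treat an analogue of Nash
equilibrium (their Theorem~4.2). The same modification works here.
Suppose, in addition to (b), that
$u_i(\vec\sigma)\ge\min_{y\in\Z_{-i}}u_i(\rho,y)$ for all $i$ and
$\rho\in\Sigma_i$, and redefine $\PR_i(\omega_0)=\delta_{\omega_0}$ for
all $i$. The new inequality makes everyone rational at $\omega_0$.
Statement~\eqref{eq:block} holds with $\Omega_i\cup\{\omega_0\}$ in
place of $\Omega_i$. Player $i$ knows the state on this set, and the set
meets no other player's block. So the proof again gives strong
appropriateness and CCBR at $\omega_0$, where now every player knows the
true state.
\end{remark}

\section{Discussion}

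The proof above is simpler than the original in three places.

The main one is the construction. Halpern and Pass use $n+1$ families of
labeled strategy profiles: a shared family for the players' optimistic
beliefs, and one family for the deviations of each player. Their
induction therefore follows actual and counterfactual beliefs separately,
into different families, and they leave strong appropriateness to
inspection. Here no belief points to a shared state. The single
fact~\eqref{eq:block} proves strong appropriateness and also drives the
induction. And since states are indexed by strategies rather than
profiles, a game with $m$ strategies per player needs only $2nm+1$
states, compared with $(n+1)m^n$ in the original when $\Z_i=\Sigma_i$ for
all $i$.

Second, the original proof that (a) implies (b) shows that the surviving
sets are nonempty. It relies on a separate argument about chains of
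dominating strategies (their Remark~3.10). The theorem does not need
this, since (a) supplies a survivor.

Third, the original proof that (d) implies (a) goes back over all
earlier rounds of deletion, using the monotonicity of minimax domination
in the opponents' strategy sets. Allowing every $\ell\ge k$
in~\eqref{eq:sound} removes that step, and still yields their stronger
conclusion that $\SRAT_i^k$ implies survival for $k$ rounds.

The construction depends on letting counterfactual beliefs differ
arbitrarily from actual ones. It does not address the structures, also
considered by Halpern and Pass, in which the two must agree about the
other players or be $\epsilon$-close. It would be interesting to know
how many states are needed in the $\epsilon$-close case.

\end{document}
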